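\documentclass{amsart}
\usepackage{a4wide,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\smod}{\underline{\mathrm{mod}}\,}
\newcommand{\cmod}{\overline{\mathrm{mod}}\,}

\begin{document}

\title[Stable equivalence and gluing idempotents]{Stable equivalence of triangular algebras is generated by gluing idempotents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
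We classify triangular quiver algebras up to stable equivalence. Apart from simple blocks, the quiver algebras stably equivalent to a triangular one are exactly those obtained from it by gluing sources to sinks and by the inverse operation. More generally, for an algebra whose oriented cycles lie in the socle, we show that these operations and stable equivalences of Morita type generate the whole stable equivalence class. As a consequence, the semisimple quotient of the first Hochschild cohomology of such an algebra is invariant under arbitrary stable equivalences.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$. Two finite dimensional $k$-algebras $A$ and $B$ are \emph{stably equivalent} if there is a $k$-linear equivalence $\smod A\to\smod B$ between their module categories modulo projectives. There are two standard sources of such equivalences. The first is gluing a source to a sink, which produces a vertex called a node \cite{MV1,KL1}. The second is stable equivalence of Morita type. An arbitrary stable equivalence comes with no bimodule and no exact functor, and it is a basic problem to decide when these two constructions account for all algebras stably equivalent to a given one.

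Auslander and Reiten described the algebras stably equivalent to hereditary algebras \cite{AR1}. Mart\'inez-Villa treated $l$-hereditary algebras \cite{MV1} and went on to study factors of hereditary algebras \cite{MV2}. Among quiver algebras, the latter are the \emph{triangular} ones, whose quivers have no oriented cycles. For results on other classes, see \cite{As} on representation-finite self-injective algebras and \cite{CX} on quadratic monomial algebras.

A stable equivalence starting at a triangular algebra preserves non-projective simple modules, see \cite{KL2}. For equivalences of Morita type, preserving simple modules forces a Morita equivalence, by theorems of Linckelmann \cite{Lin} and Liu \cite{Liu}. Without bimodules, the general reconstruction results known to us recover only the graded algebra associated with the radical filtration \cite{MV3,RR}.

The same problem lies behind the work of Liu, Rubio y Degrassi and Wen \cite{LRW}. They prove that the quotient of the Lie algebra $\HH^1(A)$ by its solvable radical does not change when a source is glued to a sink. This raises the question whether it is invariant under all stable equivalences. The associated graded algebra does not determine $\HH^1(A)$, so we reconstruct the algebra itself.

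For a quiver algebra $A$, let $A^\circ$ be the algebra obtained by separating every node into a source and a sink and deleting the simple blocks. If $A$ is triangular, then so is $A^\circ$.

\begin{theorema}[Theorem \ref{triangular}]\label{A}
Let $A$ and $B$ be quiver algebras such that $A^\circ$ is triangular. Then $A$ and $B$ are stably equivalent if and only if $A^\circ\simeq B^\circ$.
\end{theorema}

Our method allows oriented cycles as long as they lie in the socle. Write $J$ for the radical of $A$ and $e_i$ for the idempotent at a vertex $i$.

\begin{Assumption}\label{H}
For every vertex $i$ we have $J\cdot e_iJe_i=0=e_iJe_i\cdot J$.
\end{Assumption}

This holds for triangular algebras and their trivial extensions, for schurian algebras, and for symmetric algebras whose diagonal Cartan numbers equal $2$. It places no restriction on the representation type or the Loewy length, and it does not require a grading.

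\begin{theorema}[Theorem \ref{morita}]\label{B}
Let $A$ and $B$ be quiver algebras such that $A^\circ$ satisfies Assumption \ref{H}. Then $A$ and $B$ are stably equivalent if and only if $A^\circ$ and $B^\circ$ are stably equivalent of Morita type.
\end{theorema}

Both results rest on Theorem \ref{recon}, a version of Linckelmann's theorem that needs no bimodules. They give the following application.

\begin{theorema}[Theorem \ref{hh}]\label{C}
Let $A$ and $B$ be stably equivalent quiver algebras such that $A^\circ$ satisfies Assumption \ref{H}. Then
\[\HH^1(A)/\rad\HH^1(A)\simeq\HH^1(B)/\rad\HH^1(B).\]
If neither algebra has a node, then $\HH^1(A)\simeq\HH^1(B)$ as Lie algebras.
\end{theorema}

We also show that triangular algebras already realize every Lie algebra that can occur as $\HH^1$ of a finite dimensional algebra (Proposition \ref{real}).

Our theorems classify algebras. We do not claim that a given stable equivalence is isomorphic, as a functor, to a composite of standard ones. We also do not settle the Auslander--Reiten conjecture on the number of non-projective simple modules.

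\textbf{Outline.} Section 2 collects the facts we need on stable categories. Section 3 contains the reconstruction theorem and the proof of Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Sections 4 and 5, and Section 6 gives examples.

\section{Preliminaries}

\subsection{Quiver algebras and nodes}
A \emph{quiver algebra} is an algebra $A=kQ/I$ with $Q$ finite and $I$ admissible. Paths are composed from left to right, and modules are finite dimensional right modules. We put $D=\Hom_k(-,k)$, $P_i=e_iA$ and $S_i=P_i/e_iJ$. Thus $S_i$ is projective exactly when $i$ is a sink. A module is \emph{local} if its top is simple.

A \emph{node} is a vertex $a$, neither a source nor a sink, with $Je_aJ=0$. To separate it, one replaces $a$ by a sink receiving the arrows that end at $a$ and a source emitting those that start at $a$, leaving the radical and its multiplication unchanged. Gluing the two new idempotents gives back $A$. The two algebras are stably equivalent \cite{MV1,KL1}, so $A$ is stably equivalent to $A^\circ$. We call $A$ \emph{reduced} if it has no nodes and no simple blocks. The algebra $A^\circ$ is reduced.

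Algebras $A$ and $B$ are \emph{stably equivalent of Morita type} if there are bimodules ${}_AM_B$ and ${}_BN_A$, projective on each side, such that $M\otimes_BN\simeq A\oplus P$ and $N\otimes_AM\simeq B\oplus P'$ with $P$ and $P'$ projective bimodules.

\subsection{Stable categories}
We write $\cmod A$ for the module category modulo injectives. An exact sequence $0\to K\to E\to Z\to0$ with class $\xi$ induces, for every module $W$, an exact sequence
\begin{equation}\label{les}
\sHom(W,K)\to\sHom(W,E)\to\sHom(W,Z)\xrightarrow{\,g\mapsto g^*\xi\,}\Ext^1(W,K).
\end{equation}
A map to $Z$ factors through a projective if and only if it lifts to the projective cover of $Z$. Consequently
\begin{equation}\label{top}
\sHom(X,S)=\Hom(X,S)\quad\text{if $S$ is simple and $X$ has no projective summand.}
\end{equation}
The dual statements hold in $\cmod A$.

\begin{Lem}\label{transport}
Let $F:\smod A\to\smod B$ be an equivalence. Let $K$ and $K'$ be indecomposable modules with a natural isomorphism $\Ext^1_A(-,K)\simeq\Ext^1_B(F-,K')$, and let $FZ\simeq Z'$ in $\smod B$. Suppose that the classes of the non-split sequences
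\[0\to K\to E\to Z\to0,\qquad 0\to K'\to E'\to Z'\to0\]
correspond. Then $FE\simeq E'$ in $\smod B$.
\end{Lem}

\begin{proof}
By \eqref{les}, the morphisms $FE\to Z'$ and $E'\to Z'$ factor through each other. It therefore suffices to show that $E\to Z$, and likewise $E'\to Z'$, is right minimal in the stable category. Otherwise there are an indecomposable non-projective module $E_1$ and stable maps $i:E_1\to E$ and $r:E\to E_1$ with $ri=1$, such that $E_1\to E\to Z$ vanishes. By \eqref{les}, $i$ factors through $K$. Then $K\to E\to E_1$ is a split epimorphism, and hence an isomorphism because $K$ is indecomposable. So the sequence splits, a contradiction.
\end{proof}

\subsection{Reduced algebras}\label{red}
Let $F:\smod A\to\smod B$ be an equivalence between reduced quiver algebras. The Auslander--Reiten translations give an equivalence $G=\tau F\tau^{-1}:\cmod A\to\cmod B$. The formula $\Ext^1(X,Y)\simeq D\sHom(\tau^{-1}Y,X)$ gives natural isomorphisms
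\[\Ext^1_A(X,Y)\simeq\Ext^1_B(FX,GY).\]
We choose $FX$ without projective summands and $GY$ without injective summands. We use the following known results.

\begin{Thm}[{\cite[\S3]{AR2}, \cite[\S\S1--2]{MV3}}]\label{known}
In this situation the following hold.
\begin{enumerate}
\item If $X$ is indecomposable and neither projective nor injective, then $FX\simeq GX$.
\item If $S$ is a non-projective simple module whose projective cover is not injective, then $FS$ is simple. Dually, if $S$ is a non-injective simple module whose injective envelope is not projective, then $GS$ is simple.
\end{enumerate}
\end{Thm}

Apply (1) to $F$ and to its inverse. It follows that $F$ and $G$ together define a bijection between the indecomposable modules that are not projective-injective, and that this bijection preserves and reflects projectivity and injectivity. Let $X_i$ be the image of $S_i$. For every vertex $i$ we then have
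\begin{equation}\label{Xi}
FS_i\simeq X_i\ \text{ in }\smod B,\qquad \Ext^1_A(-,S_i)\simeq\Ext^1_B(F-,X_i).
\end{equation}

\begin{Lem}\label{homs}
\begin{enumerate}
\item If $X_i$ is not simple, then $S_i$ is neither projective nor injective, its projective cover is injective, and its injective envelope is projective.
\item If $X_i$ or $X_j$ is simple, then $\Hom_B(X_i,X_j)=\delta_{ij}k$. For arbitrary $i$ and $j$, this holds modulo maps factoring through projective-injective modules.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Suppose that $S_i$ is injective, and let $L$ be a simple quotient of $X_i$. By \eqref{top} there is a nonzero map $S_i\to F^{-1}L$. It splits, so $X_i\simeq L$. Dually, $X_i$ is simple if $S_i$ is projective. Now use Theorem \ref{known}(2).

(2) If both modules are simple, there is nothing to prove. If only $X_j$ is simple, then $X_i$ is not projective, and \eqref{top} gives $\Hom_B(X_i,X_j)\simeq\sHom_A(S_i,S_j)=0$. The case where only $X_i$ is simple is dual.

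Suppose that neither is simple. By the previous case, no simple quotient of $X_j$ is of the form $X_l$. Part (1) applied to $F^{-1}$ then shows that the projective cover of $X_j$ is injective. The claim follows from $\sHom_B(X_i,X_j)=\delta_{ij}k$.
\end{proof}

\section{Stable equivalences preserving simple modules}

\begin{Thm}\label{recon}
Let $A$ and $B$ be quiver algebras with the same vertex set and with simple modules $S_i$ and $S_i'$. Let $F:\smod A\to\smod B$ be an equivalence such that, for every $i$, we have $FS_i\simeq S'_i$ in $\smod B$ and a natural isomorphism
\[\varepsilon:\Ext^1_A(-,S_i)\simeq\Ext^1_B(F-,S'_i).\]
If $A$ satisfies Assumption \ref{H}, then there is an algebra isomorphism $A\to B$ sending each $e_i$ to $e_i$.
\end{Thm}

We keep these hypotheses until the theorem is proved, and we use primes for objects attached to $B$. Since $S_i$ is zero in $\smod A$ exactly when $i$ is a sink, the two algebras have the same sinks. For every other vertex $i$, we identify $FS_i$ with $S_i'$ by a fixed isomorphism.

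\subsection{Local modules}

\begin{Lem}\label{lattice}
The algebra $B$ satisfies Assumption \ref{H}. For each vertex $c$ there is an isomorphism $N\mapsto N'$ from the lattice of submodules of $e_cJ$ to that of $e_cJ'$ such that:
\begin{enumerate}
\item $(e_cJe_bA)'=e_cJ'e_bB$ and $(e_cJe_bJ)'=e_cJ'e_bJ'$ for every vertex $b$;
\item there are isomorphisms $F(P_c/N)\simeq P'_c/N'$ in $\smod B$ under which $F$ sends canonical projections to canonical projections, and which agree with the fixed isomorphism for $N=e_cJ$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $c$ is not a sink. We first show that $e_cJ'e_cJ'=0$. Suppose that $w\in e_cJ'e_c$ and $wJ'\ne0$. The local module $Z'=P'_c/wJ'$ is neither simple nor projective, and $w$ defines a map $S'_c\to Z'$. A lift of this map to $P'_c$ would give $v\in wJ'$ with $(w+v)J'=0$. Then $wJ'\subseteq wJ'^2$, contradicting Nakayama's lemma. Hence $\sHom(S'_c,Z')\ne0$.

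By \eqref{top}, $Z=F^{-1}Z'$ is a non-simple local module with top $S_c$. A map $S_c\to Z$ sends the generator into the image of $e_cJe_c$. Since $e_cJe_c$ lies in the socle of $P_c$, the map lifts to $P_c$. Thus $\sHom(S_c,Z)=0$, a contradiction.

It follows that, over both algebras, a non-invertible endomorphism of the projective at $c$ kills its radical. This has two consequences for submodules $N,N_1$ of that radical, which we state for $A$.
\begin{itemize}
\item[(a)] There is an epimorphism $P_c/N\to P_c/N_1$ if and only if $N\subseteq N_1$.
\item[(b)] A non-surjective map $P_c/N\to P_c/N_1$ factors through $P_c$. Hence, by \eqref{top}, a stable map $P_c/N\to P_c/N_1$ is determined by its composite with the projection to $S_c$.
\end{itemize}

Next we claim that for each $N$ there is a submodule $N'\subseteq e_cJ'$ such that $P'_c/N'$ is stably isomorphic to $F(P_c/N)$ and has the same dimension vector as $P_c/N$. This holds for $N=e_cJ$. A non-simple local module is a non-split extension of a shorter local module by a simple module, and conversely every such extension is local. So the claim follows from Lemma \ref{transport} by induction on the length. It includes the case $N=0$, where $N'=0$.

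Stably isomorphic local modules with the same top are isomorphic, so $N'$ is unique by (a). The same argument for $F^{-1}$ shows that $N\mapsto N'$ is bijective. For $N\neq0$, we have $N\subseteq N_1$ exactly when some stable map $P_c/N\to P_c/N_1$ has nonzero composite with the projection to $S_c$. Thus $N\mapsto N'$ is a lattice isomorphism preserving dimension vectors.

The submodule $e_cJe_bA$ is the smallest $N$ with $(e_cJ/N)e_b=0$, and $e_cJe_bJ$ is its radical. This proves (1). Comparing dimension vectors gives $e_cJ'e_bJ'e_b=0$, which is the remaining half of Assumption \ref{H} for $B$.

Finally, rescale the isomorphisms $F(P_c/N)\simeq P'_c/N'$ so that they respect the projections to the top. By (b), they then respect all projections.
\end{proof}

From now on we treat the isomorphisms in (2) as identifications. Put
\[Y_c^b=P_c/e_cJe_bA,\qquad E_c^b=P_c/e_cJe_bJ.\]
Since $e_cJe_bJe_b=0$, we have
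\begin{equation}\label{ext}
\Ext^1_A(Y_c^b,S_b)=\Hom_A(e_cJe_bA,S_b)=D(e_cJe_b),
\end{equation}
and the same holds for $B$. Hence there are unique linear isomorphisms $\varphi:e_cJe_b\to e_cJ'e_b$ such that $\varepsilon(f)=f\circ\varphi^{-1}$ for all $f\in D(e_cJe_b)$. Together they form a linear isomorphism $\varphi:J\to J'$.

\subsection{Recovering the multiplication}
For $c\ne a$, an element $x\in e_cJe_a$ defines a map $\iota_x:S_a\to E_c^a$ sending the generator to $x$. We now compare this description of $x$ with the one given by \eqref{ext}. The essential point is that the resulting scalar depends only on $a$.

\begin{Lem}\label{scalar}
For every vertex $a$ that is not a sink, there is $\lambda_a\in k^\times$ such that $F(\iota_x)=\lambda_a\,\iota'_{\varphi(x)}$ for all $c\ne a$ and all $x\in e_cJe_a$.
\end{Lem}

\begin{proof}
Let $E=\bigoplus_{c\ne a}E_c^a$ and $Y=\bigoplus_{c\ne a}Y_c^a$. The kernel of $E\to Y$ is
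\[V=Ee_a=\bigoplus_{c\ne a}e_cJe_a,\]
which is a direct sum of copies of $S_a$. Under \eqref{ext}, a form $f\in DV$ corresponds to the push-out of $0\to V\to E\to Y\to0$ along $f$. The assignment $x\mapsto\iota_x$ extends to a linear surjection $V\to\sHom(S_a,E)$.

Fix $0\neq x\in V$, and consider the projections
\[E\xrightarrow{r}E/kx\xrightarrow{q}Y,\qquad E'\xrightarrow{r'}E'/k\varphi(x)\xrightarrow{q'}Y'.\]
By \eqref{les}, a map $g$ to $Y$ factors through $q$ if and only if $g^*f=0$ for all $f\in DV$ with $f(x)=0$. The analogous criterion holds for $q'$. By naturality of $\varepsilon$, there is therefore a stable map $h$ with $F(q)=q'h$.

Lemma \ref{lattice}(2) gives $F(qr)=q'r'$, so $q'\circ(hF(r)-r')=0$. By \eqref{les}, the map $hF(r)-r'$ factors through the kernel of $q'$, which is a sum of copies of $S'_a$. Since $\Hom(E',S'_a)=0$, we obtain $r'=hF(r)$. Hence
\[r'\circ F(\iota_x)=h\circ F(r\iota_x)=0.\]
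Applying \eqref{les} to $r'$ shows that $F(\iota_x)$ is a scalar multiple of $\iota'_{\varphi(x)}$.

We now have two linear surjections $u,v:V\to\sHom(S'_a,E')$, given by $u(x)=F(\iota_x)$ and $v(x)=\iota'_{\varphi(x)}$, with $u(x)\in k\,v(x)$ for all $x$. Thus $u=\theta v$ for a surjective endomorphism $\theta$ that preserves every line. Such a $\theta$ is multiplication by a nonzero scalar $\lambda_a$. If the target is zero, we take $\lambda_a=1$.
\end{proof}

Left multiplication by $x\in e_cJe_a$ induces a map $\ell_x:Y_a^b\to Y_c^b$ for every vertex $b$.

\begin{Lem}\label{left}
If $a$ is not a sink and $a\notin\{b,c\}$, then $F(\ell_x)=\lambda_a\,\ell'_{\varphi(x)}$.
\end{Lem}

\begin{proof}
Let $Z=P_c/(e_cJe_bA+e_cJe_aJ)$, and consider the projections
\[p:Y_c^b\to Z,\qquad q:E_c^a\to Z,\qquad t:Y_a^b\to S_a.\]
By Lemma \ref{lattice}, $F$ sends them to the corresponding projections $p',q',t'$ over $B$. We have $p\ell_x=q\iota_xt$, since both maps send $e_a$ to $x$.

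Every map $Y'^b_a\to Y'^b_c$ is a left multiplication, so $F(\ell_x)=\ell'_{x'}$ for some $x'\in e_cJ'e_a$. By Lemma \ref{scalar},
\[p'\ell'_{x'}=\lambda_a\,q'\iota'_{\varphi(x)}t'=\lambda_a\,p'\ell'_{\varphi(x)}\quad\text{in }\smod B.\]
Put $z=x'-\lambda_a\varphi(x)$. Then $p'\ell'_z$ lifts to a map $h:Y'^b_a\to P'_c$, and
\[h(e_a)-z\in(e_cJ'e_bB+e_cJ'e_aJ')e_a=e_cJ'e_bBe_a\]
by Assumption \ref{H} for $B$. Therefore $h$ also lifts $\ell'_z$, and so $\ell'_z$ is stably zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recon}]
Put $\lambda_a=1$ if $a$ is a sink. We claim that
\[\varphi(xy)=\lambda_a\,\varphi(x)\varphi(y)\qquad\text{for }x\in e_cJe_a,\ y\in e_aJe_b.\]
If $a$ is a sink, then $y=0$. If $a\in\{b,c\}$, then both sides vanish by Assumption \ref{H} for $A$ and $B$. In the remaining case, observe that under \eqref{ext} the map
\[\ell_x^*:\Ext^1(Y_c^b,S_b)\to\Ext^1(Y_a^b,S_b)\]
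is the transpose of $y\mapsto xy$. Naturality of $\varepsilon$ and Lemma \ref{left} give
\[f(xy)=\varepsilon(\ell_x^*f)(\varphi(y))=\bigl(F(\ell_x)^*\varepsilon(f)\bigr)(\varphi(y))=f\bigl(\varphi^{-1}(\lambda_a\varphi(x)\varphi(y))\bigr)\]
for every $f\in D(e_cJe_b)$. This proves the claim.

Define a linear bijection $\psi:A\to B$ by $\psi(e_i)=e_i$ and $\psi(x)=\lambda_a\varphi(x)$ for $x\in Je_a$. Then $\psi(xy)=\lambda_b\lambda_a\varphi(x)\varphi(y)=\psi(x)\psi(y)$, so $\psi$ is an algebra isomorphism.
\end{proof}

\subsection{Triangular algebras}

\begin{Thm}\label{triangular}
Let $A$ and $B$ be quiver algebras. Suppose that $A^\circ$ is triangular, or that $A^\circ$ satisfies Assumption \ref{H} and has no nonzero projective-injective module. Then $A$ and $B$ are stably equivalent if and only if $A^\circ\simeq B^\circ$.
\end{Thm}

\begin{proof}
Sufficiency was recalled in Section 2. For necessity, we may assume that $A$ and $B$ are reduced, and we use the notation of Subsection \ref{red}.

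We claim that every $X_b$ is simple. If $A$ has no nonzero projective-injective module, this follows from Lemma \ref{homs}(1). For triangular $A$ we recall the argument, compare \cite{KL2}. By Lemma \ref{homs}(1) we may assume that $b$ is not a sink. By induction we may assume that $X_c$ is simple for all proper predecessors $c$ of $b$.

Let $L$ be a simple quotient of $X_b$, and put $Z=F^{-1}L$. By \eqref{top} there is a nonzero map $S_b\to Z$. If $Z\not\simeq S_b$, then its image lies in $\rad Z$, so $Z$ has a quotient $S_c$ with $c$ a proper predecessor of $b$. By \eqref{top} again, there is a nonzero map $L\to X_c$ between simple modules. Hence $Z\simeq S_c$, which is impossible. So $X_b\simeq L$, as claimed.

Conversely, let $L$ be a simple $B$-module. If $L$ is projective, then it is one of the $X_i$ by Lemma \ref{homs}(1) applied to $F^{-1}$. Otherwise, a simple quotient $S_c$ of $F^{-1}L$ yields a nonzero map $L\to X_c$, so $L\simeq X_c$. Thus the $X_i$ are exactly the simple $B$-modules. By \eqref{Xi}, Theorem \ref{recon} applies.
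\end{proof}

\section{Stable equivalences of Morita type}

Let $F:\smod A\to\smod B$ be an equivalence between reduced quiver algebras, and let the $X_i$ be as in Subsection \ref{red}. We construct an algebra $\Lambda$ whose simple modules are the $X_i$, and then identify it using Theorem \ref{recon}. The construction is a finite version of Laudal's hull of the noncommutative deformations of a family of modules \cite{La}.

\begin{Def}
A \emph{lifting} consists of a finite dimensional algebra $\Lambda$ and a homomorphism $\rho:B\to\Lambda$ such that:
\begin{enumerate}
\item $\Lambda/\rad\Lambda$ is the product of the full matrix algebras acting on the vector spaces $X_i$, and restriction along $\rho$ gives each $X_i$ its $B$-module structure;
\item the restriction maps $\Ext^1_\Lambda(X_i,X_j)\to\Ext^1_B(X_i,X_j)$ are injective.
\end{enumerate}
\end{Def}

The product of the matrix algebras is itself a lifting. We write $H(U,V)$ for the quotient of $\Hom_B(U,V)$ by the maps factoring through projective-injective modules. These maps extend along monomorphisms and lift along epimorphisms. Therefore $H$ admits exact sequences of the form \eqref{les} in both variables, which continue with the usual sequences for $\Ext$.

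\begin{Lem}\label{bound}
For every lifting and all $\Lambda$-modules $U$ and $V$, the map $\Hom_\Lambda(U,V)\to H(U,V)$ is surjective and the map $\Ext^1_\Lambda(U,V)\to\Ext^1_B(U,V)$ is injective. The dimensions of liftings are bounded.
\end{Lem}

\begin{proof}
For simple $U$ and $V$, the two assertions about maps follow from Lemma \ref{homs}(2) and the definition. They follow in general by simultaneous induction on the lengths of $U$ and $V$, using the four lemma.

Take a composition series of the projective cover of $X_c$ over $\Lambda$. It gives local quotients $U_1=X_c,U_2,\dots,U_m$ and non-split sequences
\[0\to X_{b_t}\to U_{t+1}\to U_t\to0.\]
These remain non-split over $B$. Starting from $W_1=S_c$, we use \eqref{Xi} and Lemma \ref{transport} to construct non-split sequences of $A$-modules\[0\to S_{b_t}\to W_{t+1}\to W_t\to0\]
with $FW_t\simeq U_t$ in $\smod B$. Then $W_m$ is local with top $S_c$, so $m\le\dim P_c$. This bounds $\dim\Lambda$.
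\end{proof}

Fix a lifting of maximal dimension, and let $\Phi$ denote restriction along $\rho$.

\begin{Lem}\label{max}
For all $\Lambda$-modules $U$ and $V$, the map $\Ext^n_\Lambda(U,V)\to\Ext^n_B(U,V)$ is bijective for $n=1$ and injective for $n=2$.
\end{Lem}

\begin{proof}
By Lemma \ref{bound} and the four lemma, it suffices to treat $U=X_c$ and $V=X_b$. The $\Lambda$-bimodule $T=\Hom_k(X_c,X_b)$ is simple, and the maps in question are the restriction maps $\HH^n(\Lambda,T)\to\HH^n(B,T)$.

Suppose that a derivation $d:B\to T$ represents a class outside the image for $n=1$. Passing from $\Lambda$ to $\Lambda\ltimes T$ adds one dimension to $\Ext^1(X_c,X_b)$ and leaves the other first extension groups of simple modules unchanged. Along $(\rho,d):B\to\Lambda\ltimes T$, the new class restricts to $[d]$. This is a larger lifting, a contradiction.

Suppose that a nonzero class $\eta\in\HH^2(\Lambda,T)$ restricts to zero. Then $\rho$ lifts to the square-zero extension $0\to T\to\widetilde\Lambda\to\Lambda\to0$ defined by $\eta$. We claim that $T\subseteq\rad^2\widetilde\Lambda$. Otherwise $T\cap\rad^2\widetilde\Lambda=0$. Write $\widetilde\Lambda=\Sigma\oplus\rad\widetilde\Lambda$ with $\Sigma$ a semisimple subalgebra, and choose a $\Sigma$-bimodule complement $C$ of $T$ in $\rad\widetilde\Lambda$ that contains $\rad^2\widetilde\Lambda$. The subalgebra $\Sigma\oplus C$ splits the extension, contrary to $\eta\ne0$.

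So $\widetilde\Lambda$ and $\Lambda$ have the same first extension groups between simple modules. Hence $\widetilde\Lambda$ is a larger lifting, again a contradiction.
\end{proof}

\begin{Prop}\label{equiv}
The module $\Lambda_B$ is a projective generator, and $\Phi$ induces an equivalence $\smod\Lambda\to\smod B$.
\end{Prop}

\begin{proof}
Lemma \ref{max} gives $\Ext^1_B(\Lambda,X_i)=0$ for all $i$. By \eqref{Xi}, $F^{-1}\Lambda$ is zero in $\smod A$. Thus $\Lambda_B$ is projective, and $\Phi$ induces a functor between the stable categories.

This functor is full by Lemma \ref{bound}. Suppose that a $\Lambda$-linear map $f:U\to V$ factors through a projective $B$-module. By Lemma \ref{bound}, $f^*$ vanishes on $\Ext^1_\Lambda(V,-)$, so $f$ lifts to the projective cover of $V$. Hence the functor is faithful.

To prove density, we show by induction on the length of an $A$-module $W$ that $FW$ lies in the essential image. Choose a sequence $0\to S_b\to W\to W_1\to0$, and suppose that $FW_1\simeq\Phi U_1$. If the sequence splits, then $FW\simeq\Phi(U_1\oplus X_b)$. Otherwise, the corresponding class in $\Ext^1_B(U_1,X_b)$ comes from an extension of $\Lambda$-modules by Lemma \ref{max}, and Lemma \ref{transport} applies.

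In particular, every non-projective simple $B$-module is a summand of some $\Phi U$. A projective simple $B$-module is one of the $X_i$, by Lemma \ref{homs}(1) applied to $F^{-1}$. So every simple $B$-module is a quotient of $\Lambda_B$, which is therefore a generator.
\end{proof}

The last step follows the method used in \cite{DM} for exact functors inducing stable equivalences.

\begin{Thm}\label{morita}
Let $A$ and $B$ be quiver algebras such that $A^\circ$ satisfies Assumption \ref{H}. Then $A$ and $B$ are stably equivalent if and only if $A^\circ$ and $B^\circ$ are stably equivalent of Morita type.
\end{Thm}

\begin{proof}
Only necessity requires proof, and we may assume that $A$ and $B$ are reduced. By \eqref{Xi}, Lemma \ref{max} and Proposition \ref{equiv}, the equivalence $\Phi^{-1}F$ satisfies the hypotheses of Theorem \ref{recon} for $A$ and the basic algebra of $\Lambda$. So there is a Morita equivalence between $A$ and $\Lambda$ sending $S_i$ to $X_i$. It remains to compare $\Lambda$ with $B$.

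Put $M={}_\Lambda\Lambda_B$ and $N=\Hom_B(M,B)$. The functor $\Phi=-\otimes_\Lambda M$ has the exact right adjoint $\Psi=-\otimes_BN$.

We will use the following criterion. If a functor $-\otimes Z$ is exact and has projective values, then $Z$ is a projective bimodule. Indeed, our algebras are split, so every simple bimodule has the form $\Hom_k(S,S')$ with $S$ and $S'$ simple. The first extension group of $Z$ by this bimodule is $\Ext^1(S\otimes Z,S')=0$.

\emph{The unit.} The unit $V\to\Psi\Phi V$ is injective, and its cokernel $C(V)$ is an exact functor of $V$. Since $\Ext^n_\Lambda(U,\Psi\Phi V)\simeq\Ext^n_B(U,V)$, Lemma \ref{max} shows that $\Ext^1_\Lambda(U,C(V))=0$ for all $U$. So $C(V)$ is injective. The same lemma gives
\[\Hom_\Lambda(X_i,C(X_j))\simeq\Hom_B(X_i,X_j)/\Hom_\Lambda(X_i,X_j).\]
By Lemma \ref{homs}(2), $X_i$ can therefore occur in the socle of $C(X_j)$ only if it is not simple over $B$. In that case its injective envelope over $\Lambda$ is projective, by Lemma \ref{homs}(1) and the Morita equivalence above.

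Thus each $C(X_j)$ is projective, and by exactness so is every $C(V)$. Hence $C(\Lambda)$ is a projective bimodule, and
\[M\otimes_BN\simeq\Lambda\oplus C(\Lambda).\]
Because $\Lambda_B$ is a generator, $N_\Lambda=\Psi B$ is a summand of a sum of copies of $\Psi\Phi\Lambda$, and so it is projective. The modules ${}_BN$, ${}_\Lambda M$ and $M_B$ are projective as well.

\emph{The counit.} By Proposition \ref{equiv}, every $B$-module $W$ is a summand of some $\Phi V$. The counit at $\Phi V$ is a split epimorphism with kernel isomorphic to $\Phi C(V)$. This kernel is projective. It is also injective, since $\Ext^1_B(\Phi U,\Phi C(V))\simeq\Ext^1_\Lambda(U,C(V))=0$ for all $U$.

So the counit is surjective at every $W$, and its kernel is an exact functor of $W$ with projective-injective values. We obtain an exact sequence of bimodules
\[0\to K\to N\otimes_\Lambda M\to B\to0,\]
in which $K$ is a direct sum of bimodules $Be\otimes_kfB$, with $e$ and $f$ idempotents and $fB$ injective. The sequence splits because
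\[\HH^1(B,Be\otimes_kfB)\simeq\Ext^1_B(D(Be),fB)=0.\]
Thus $M$ and $N$ give a stable equivalence of Morita type.
\end{proof}

\section{First Hochschild cohomology}

\begin{Thm}\label{hh}
Let $A$ and $B$ be stably equivalent quiver algebras such that $A^\circ$ satisfies Assumption \ref{H}. Then $\HH^1(A^\circ)\simeq\HH^1(B^\circ)$ as Lie algebras, and
\[\HH^1(A)/\rad\HH^1(A)\simeq\HH^1(B)/\rad\HH^1(B).\]
\end{Thm}

\begin{proof}
In the cases covered by Theorem \ref{triangular}, the first isomorphism is immediate. In general we use Theorem \ref{morita} together with the invariance of the Lie algebra $\HH^1$ under stable equivalences of Morita type. For self-injective algebras this invariance is proved in \cite{BR}. For arbitrary algebras it follows from \cite[Theorem 7.7]{Pan}, which states that such an equivalence identifies the formal completions of the outer automorphism group schemes at the identity.

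Simple blocks do not contribute to $\HH^1$. Suppose that $R'$ is obtained from a quiver algebra $R$ by gluing a source to a sink. By \cite[\S3]{LRW}, $\HH^1(R)$ is the quotient of $\HH^1(R')$ by an ideal of dimension at most one. The only exception occurs in characteristic $2$, when a block of type $A_2$ becomes $k[x]/(x^2)$, and there both blocks have solvable $\HH^1$. So the quotient by the solvable radical is the same for $A$ and $A^\circ$, and likewise for $B$ and $B^\circ$.
\end{proof}

The next result determines the possible values of these invariants. It adapts Chevalley's description of closed subgroups as stabilizers of subspaces.

\begin{Prop}\label{real}
For every affine group scheme $\Gamma$ of finite type over $k$, there is a reduced triangular quiver algebra $A$ with $\HH^1(A)\simeq\mathrm{Lie}(\Gamma)$.
\end{Prop}

\begin{proof}
Embed $\Gamma$ in $\mathrm{SL}_m$. Its ideal $\mathfrak a\subseteq k[t_{ij}]$ is generated in degrees at most $d$, for some $d\ge2$. Let $V$ be the space of polynomials of degree at most one, and identify $\mathrm{Sym}^dV$ with the space of polynomials of degree at most $d$. Consider the following subspaces of $V$:
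\[k\cdot1,\qquad V_j=\langle t_{1j},\dots,t_{mj}\rangle\quad(1\le j\le m),\qquad \Delta=\Bigl\langle\sum\nolimits_jt_{ij}\ \Big|\ 1\le i\le m\Bigr\rangle.\]

Take vertices $0,\dots,d$, with a copy of $V$ as the space of arrows from $i-1$ to $i$. Impose the relations $xy=yx$ for $x,y\in V$ on each pair of consecutive arrow spaces. For each listed subspace $L$, add an arrow $\alpha_L$ from $1$ to a new sink, with relations $L\alpha_L=0$. Finally, add an arrow $\beta$ from $d$ to a new sink, with relations $\mathfrak a_{\le d}\,\beta=0$. The resulting algebra $A$ is reduced and triangular.

Every path parallel to an arrow has length one. So a derivation vanishing on the vertices is given by maps $\partial_1,\dots,\partial_d\in\End_k(V)$ and by scalars on the added arrows. The inner ones act by arbitrary scalars on the individual arrow spaces.

The commutativity relations require $x\,h(y)=y\,h(x)$ in $\mathrm{Sym}^2V$, where $h=\partial_{i+1}-\partial_i$. This means that $h$ is a scalar. Hence each class in $\HH^1(A)$ has a unique representative that vanishes on the added arrows and has all $\partial_i$ equal to one map $\partial$ with $\partial(1)=0$.

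Preserving the $V_j$ and $\Delta$ means that $\partial$ is the infinitesimal left translation by an element of $\mathfrak{gl}_m$. This translation preserves $\mathfrak a_{\le d}$ exactly when it preserves $\mathfrak a$, that is, when the element lies in $\mathrm{Lie}(\Gamma)$.
\end{proof}

Conversely, the first Hochschild cohomology of a finite dimensional algebra is always the Lie algebra of its outer automorphism group scheme.

\section{Examples}

The first example makes Theorem \ref{A} explicit.

\begin{Ex}
Let $A$ be reduced and triangular, with $s$ sources and $t$ sinks. Every quiver algebra without simple blocks that is stably equivalent to $A$ is obtained by matching some of the sources with some of the sinks and gluing the matched pairs. There are therefore at most $\sum_j\binom sj\binom tj\,j!$ such algebras up to isomorphism. For the Kronecker algebra with $m\geq1$ arrows there are exactly two, namely the algebra itself and $k[x_1,\dots,x_m]/(x_1,\dots,x_m)^2$.
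\end{Ex}

The next example shows that the stable category retains more than the associated graded algebra.

\begin{Ex}
Take arrows $\alpha:1\to3$, $\beta:1\to2$ and $\gamma:2\to3$, together with arrows $\delta_1,\dots,\delta_m$ from $3$ to distinct sinks. For $\mu\in k^m$, let $A_\mu$ be defined by the relations $(\alpha-\mu_i\beta\gamma)\delta_i=0$. These algebras are reduced and triangular, and they all have associated graded algebra $A_0$.

Up to inner automorphisms, an isomorphism between two of them can only rescale the arrows, permute the sinks and add a multiple of $\beta\gamma$ to $\alpha$. By Theorem \ref{A}, $A_\mu$ and $A_\nu$ are therefore stably equivalent exactly when $\mu$ and $\nu$ differ by a permutation and an affine transformation of $k$.
\end{Ex}

Finally, the conclusion of Theorem \ref{B} cannot be strengthened to an isomorphism.

\begin{Ex}
The Brauer tree algebras of the line and of the star with three edges and no exceptional vertex are reduced and satisfy Assumption \ref{H}. They are derived equivalent, and hence stably equivalent, but their quivers differ.
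\end{Ex}

\end{document}
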